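# Exact relation between fragility, cohesion, and interparticle repulsion in the elastic model of glass-forming liquids

Claude

*Autonomous unpublished manuscript*

**Abstract**

The fragility of glass formers has been traced back to the steepness of the interparticle repulsion by a model in which the activation energy is proportional to the affine shear modulus. Fits with this model yield steepness parameters $\lambda$ of up to about 70 that correlate linearly with the fragility index $m$. Here the temperature dependence of the affine modulus is obtained exactly, for a wide class of pair potentials and for many-body metallic cohesion. At ambient pressure, the steepness is a prefactor of the modulus and nearly cancels from the fragility. For power-law potentials, $m$ and $\lambda$ are fixed by the cohesive energy, the heat capacity, and the thermal expansion. For five molecular liquids, the resulting upper limits on $\lambda$ are 1.9–5.3, against fitted values of 14–42. At given thermodynamic data, raising the repulsion exponent to infinity changes $m$ by less than 0.12. The fitted $\lambda$ therefore is not a repulsion exponent within this model. For the plateau modulus, which includes nonaffine relaxation, we derive an exact relation for arbitrary interactions that ties the fragility to elastic heterogeneity.

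## I. INTRODUCTION

The relaxation time $\tau$ of a supercooled liquid usually grows on cooling much faster than an Arrhenius law allows. This is quantified by the fragility index $m=d\log_{10}\tau/d(T_g/T)$, taken at the glass temperature $T_g$. Which feature of the interaction sets $m$ is a long-standing question.

Krausser, Samwer, and Zaccone (KSZ) [1] proposed an answer based on the shoving model [2], where the barrier is a shear modulus $G$ times a constant volume $V_c$. They identified $G$ with the affine modulus $G_A$. Describing the repulsive flank of the pair distribution by a power law with exponent $\lambda$, they arrived at $G\propto\rho^{2+\lambda}$, where $\rho$ is the number density. With the volume expansion coefficient $\alpha_T$, this gives

$$\tau=\tau_0\exp\left(\frac{V_cG}{k_BT}\right),\qquad G=C_G\exp[-(2+\lambda)\alpha_T(T-T_g)].\tag{1}$$

For any $G(T)$, the first of these equations implies

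$$m=m_0[1+I(T_g)],\qquad I=-\left(\frac{\partial\ln G}{\partial\ln T}\right)_P,\tag{2}$$

with $m_0=\log_{10}[\tau(T_g)/\tau_0]\approx16$. In the KSZ model, $I=(2+\lambda)\alpha_TT$.

Lunkenheimer, Humann, Loidl, and Samwer [3] fitted Eq. (1) to 31 nonmetallic glass formers and found $\lambda\approx0.48\,m$, a relation from which metals deviate. They left the physical meaning of exponents of 50 and more open. Chevallard, Samwer, and Zaccone [4] replaced the KSZ modulus by the Zwanzig–Mountain formula [5], evaluated with a potential of mean force, and again obtained a linear rise of $m$ with steepness. Most recently, $m$ and $\lambda$ were argued to diverge for hard-wall repulsion [6].

There is also conflicting evidence. A structural study of metallic melts reported the opposite trend [7]. Puosi and Leporini [8] found in simulations that the affine modulus correlates poorly with $\tau$, and Dyre and Wang [9] argued that the shoving model refers to the plateau modulus instead. These works do not give the dependence of the affine-model fragility on the repulsion.

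In the present work, this dependence is derived without any approximation for the liquid structure. The key constraint is the virial theorem, which is imposed neither in Ref. [1] nor in Ref. [4]. The starting point is known: for Lennard-Jones potentials [5] and their $n$–6 generalization [10], $G_A$ can be expressed through energy and pressure. We extend this identity to other shapes of the repulsion and to metallic cohesion. From it we obtain exact expressions and upper bounds for $m$ and $\lambda$, which we confront with the fits of Ref. [3].

## II. ANALYSIS AND DISCUSSION

We consider $N$ classical particles in a volume $V$, forming an isotropic liquid in metastable equilibrium. The mean potential energy is $U=-Nu$, so that $u$ is the cohesive energy per particle. Its temperature derivative defines the excess heat capacity $c=-(\partial u/\partial T)_P$. At $P=0$, $c$ is proportional to the variance of the potential energy and thus is nonnegative.

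### A. Affine shear modulus for a general repulsion

Let the particles interact through central potentials $v(r)$, which may differ for each pair of species. We write $D=-r\,d/dr$, so that $Dr^{-n}=nr^{-n}$. Sums run over all pairs, and their averages are assumed to be finite.

Under an affine shear $x\to x+\gamma y$, the second derivative of a pair energy is $v''x^2y^2/r^2+v'(y^2/r-x^2y^2/r^3)$. Its orientational average is $(r^2v''+4rv')/15=(D^2-3D)v/15$. Adding the kinetic term gives the Zwanzig–Mountain formula,

$$G_AV=Nk_BT+\frac1{15}\Big\langle\sum(D^2-3D)v\Big\rangle.\tag{3}$$

The virial theorem reads

$$W\equiv\frac13\Big\langle\sum Dv\Big\rangle=PV-Nk_BT.\tag{4}$$

Our only assumption on the shape of the potentials is that, for some $p$ with $3<p\le8$,

$$\psi\equiv(D-p)v>0,\qquad \nu(r)\equiv\frac{D\psi}{\psi}>0.\tag{5}$$

The operator $D-p$ removes an attraction $-C/r^p$ (for dispersion forces, $p=6$), so $\nu(r)$ is the local steepness of the repulsion. For a Mie potential, $v=B/r^n-C/r^p$ with $n>p$, one has $\nu=n$ at all distances. In general, we define the mean steepness

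$$\bar\nu=\frac{\langle\sum\nu\psi\rangle}{\langle\sum\psi\rangle},$$

which is an average of $\nu(r)$ with positive weights.

Now $D^2-3D=D(D-p)+(p-3)D$ and $\langle\sum\psi\rangle=3W-pU$. Equation (3) therefore becomes

$$15(G_AV-Nk_BT)=\bar\nu\,(3W-pU)+3(p-3)W.$$

Inserting Eq. (4), we obtain

$$G_A=\frac{\bar\nu p}{15}\,\rho\,(u-\theta k_BT)+\frac{\bar\nu+p-3}{5}P,\qquad \theta=\frac3p-\frac{3(8-p)}{\bar\nu p}.\tag{6}$$

For $\bar\nu=12$ and $p=6$, this is the result of Ref. [5]. At ambient conditions, the pressure term is of relative order $P/\rho u\sim10^{-4}$, and from now on we set $P=0$.

The affine modulus thus is essentially the steepness times the cohesive energy density. The reason is force balance. The repulsive virial has to compensate the attractive one, however steep the repulsion is. The shoving barrier then resembles the old rule of Ewell and Eyring [11] that the activation energy of flow is a fraction of the energy of vaporization.

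### B. Fragility and steepness parameter

We introduce $\varepsilon(T)=u-3k_BT/p$. It is positive because $\langle\sum\psi\rangle=Np\varepsilon$, and it decreases on heating because $c\ge0$. Equation (6) can be written as

$$15\,G_A/\rho=\bar\nu p\,\varepsilon+3(8-p)k_BT.\tag{7}$$

The temperature derivative of the right side is $-\bar\nu p(c+\theta k_B)+p\varepsilon\,d\bar\nu/dT$. With $d\ln\rho/dT=-\alpha_T$, the index $I$ of the affine modulus follows as

$$I_A=\alpha_TT+\frac{T(c+\theta k_B)}{u-\theta k_BT}-w\,\frac{d\ln\bar\nu}{d\ln T},\qquad w=\frac{\varepsilon}{u-\theta k_BT}\in(0,1].\tag{8}$$

This is the central result. The magnitude of the steepness appears only through the bounded number $\theta\le3/p$. Apart from that, only its relative drift with temperature matters.

For Mie potentials, the drift vanishes identically. Defining the model value $\lambda_A$ by $I_A=(2+\lambda_A)\alpha_TT$, we find at $T=T_g$

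$$m_A=m_0\left[1+\alpha_TT_g+\frac{T_g(c+\theta k_B)}{u-\theta k_BT_g}\right],\qquad \lambda_A=\frac{c+\theta k_B}{\alpha_T(u-\theta k_BT_g)}-1.\tag{9}$$

These relations replace the linear dependence of $m$ on steepness proposed in Refs. [1,3,4]. They hold for any $n$, any composition, and any liquid structure.

For $p=6$, $\theta=\frac12-\frac1n$ rises only from $1/3$ to $1/2$ as $n$ runs from 6 to infinity. Let $f(\theta)=T_g(c+\theta k_B)/(u-\theta k_BT_g)$. Subtracting the two limiting values of Eq. (9) gives the total effect of the exponent at fixed $u$, $c$, $\alpha_T$, and $T_g$:

$$\Delta m_A=\frac{m_0}{6}\,\frac{k_BT_g}{\varepsilon(T_g)}\,[1+f(1/3)].\tag{10}$$

Steeper repulsion does raise the fragility, but the effect saturates and is small. Of course, $n$ also influences $u$, $c$, $\alpha_T$, and $T_g$. These are measurable, however, so this indirect influence is fully included once their experimental values are inserted.

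For other repulsions, the drift is limited by the range of the local steepness. Suppose that $0<\nu_1\le\nu(r)\le\nu_2$. For $T\ge T_g$, Eq. (7) gives

$$\frac{(G_AV)_T}{(G_AV)_{T_g}}\ge\frac{\nu_1p\,\varepsilon(T)+3(8-p)k_BT}{\nu_2p\,\varepsilon(T_g)+3(8-p)k_BT_g}\ge\frac{\nu_1\,\varepsilon(T)}{\nu_2\,\varepsilon(T_g)}.$$

The last step holds because the ratio of the first terms is at most one, while that of the second terms is at least one. According to Eq. (1), $GV\propto\exp[-(1+\lambda)\alpha_TT]$. Hence Eq. (1) can describe the affine modulus between $T_g$ and $T$ only if

$$(1+\lambda)\,\alpha_T(T-T_g)\le\ln\frac{\nu_2}{\nu_1}+\ln\frac{\varepsilon(T_g)}{\varepsilon(T)}.\tag{11}$$

As an example, a Born–Mayer repulsion $\propto e^{-x}$, with $x=br$ and $p=6$, has $\nu=x-x/(x-6)$. For a typical value $br_{\min}=14$, where $r_{\min}$ is the position of the potential minimum, $\nu$ rises from 8.2 to 18.2 between $0.75\,r_{\min}$ and $1.4\,r_{\min}$. This interval covers the first coordination shell. If $\psi$ is continued by power laws outside it, $\nu_2/\nu_1\approx2.2$.

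### C. Comparison of isobaric and isothermal behavior

The expectation that steep repulsion makes the modulus sensitive to density is correct at constant temperature. To quantify it, we need a bound on the isothermal bulk modulus $K_T$. Differentiating the canonical pressure at fixed scaled coordinates gives the standard expression

$$K_TV=Nk_BT+W+\frac19\Big\langle\sum D^2v\Big\rangle-\frac{\mathrm{Var}(\frac13\sum Dv)}{k_BT}.$$

We drop the variance and use $\langle\sum D^2v\rangle=15(G_AV-Nk_BT)+9W$. At $P=0$, this leads to

$$G_A\ge\frac35K_T+\frac85\rho k_BT.\tag{12}$$

This form of the generalized Cauchy relation [5] does not rely on Eq. (5).

For Mie potentials, we now differentiate Eq. (6) with respect to pressure, using $(\partial U/\partial P)_T=-\alpha_TTV$ at $P=0$. For $\alpha_T\ge0$, the result and Eq. (12) give

$$\left(\frac{\partial\ln G_A}{\partial\ln\rho}\right)_T=1+\frac{K_T}{15G_A}\left[3(n+p-3)+np\,\alpha_TT\right]\le\frac{n+p}{3}+\frac{np}{9}\alpha_TT.\tag{13}$$

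Here the steepness does appear linearly. For a Lennard-Jones liquid with $\alpha_TT=0.11$, the bound is 6.9.

Along an isobar, however,

$$I_A=\alpha_TT\left(\frac{\partial\ln G_A}{\partial\ln\rho}\right)_T-\left(\frac{\partial\ln G_A}{\partial\ln T}\right)_\rho.$$

The second term describes the change of the modulus on heating at fixed density. It is absent if $G$ is taken to depend on density alone, as in the KSZ model. Equation (9) shows that it is this term which removes the explicit dependence on $n$, up to the small remainder contained in $\theta$.

### D. Metallic cohesion

Metals are not well described by pair potentials. We therefore also treat the Sutton–Chen form [12], with potential energy $U_R-U_C$ and

$$U_R=\sum_{i<j}B_{ij}r_{ij}^{-n},\qquad U_C=\sum_iC_ih_i^{\,s},\qquad h_i=\sum_{j\ne i}c_{ij}r_{ij}^{-q}.$$

All coefficients are positive, $0<s<1$, and $n>q>3$. In this subsection, $p=sq$.

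Under shear, $\partial_\gamma h_i/h_i=-q(Q_i)_{xy}$. Here $Q_i$ is the average of the dyads $\hat{\mathbf r}_{ij}\hat{\mathbf r}_{ij}$ with weights $c_{ij}r_{ij}^{-q}/h_i$. The orientational average of $(Q_i)_{xy}^2$ is $\xi_i/10$, where $\xi_i=\mathrm{tr}\,(Q_i-\mathbb 1/3)^2$ measures the anisotropy of the coordination shell. A single dyad has $\xi_i=2/3$, so convexity implies $0\le\xi_i\le2/3$. As in Eq. (3), the orientational average of $\partial_\gamma^2h_i/h_i$ is $q(q-3)/15$.

Let $\xi$ be the mean of $\xi_i$ with weights $C_ih_i^s$, and let $U_R$ and $U_C$ now denote thermal averages. The chain rule gives

$$15(G_AV-Nk_BT)=n(n-3)U_R-p(q-3)U_C+\tfrac32p(q-p)\,\xi\,U_C.$$

At $P=0$, the virial theorem reads $nU_R-pU_C=-3Nk_BT$. Together with $U_C-U_R=Nu$, it yields $U_C=N(nu-3k_BT)/(n-p)$ and

$$15\,G_A/\rho=p\kappa\,(nu-3k_BT)-3(n-8)k_BT,\qquad \kappa=\frac{n-q+\frac32(q-p)\xi}{n-p}.\tag{14}$$

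The factor $\kappa$ lies between $(n-q)/(n-p)$ and 1. Differentiating, and defining $\theta'=3/n+3(n-8)/(np\kappa)$, we find

$$I_A=\alpha_TT+\frac{T(c+\theta'k_B)}{u-\theta'k_BT}-\frac{u-3k_BT/n}{u-\theta'k_BT}\,\frac{d\ln\kappa}{d\ln T}.\tag{15}$$

This has the same structure as Eq. (8). The last term can raise the fragility only if the coordination shells become more isotropic on heating. Otherwise, the first two terms are an upper bound.

### E. Comparison with the fitted parameters

We first treat molecular liquids as spherical particles, as the KSZ model does, and take $p=6$. In molar units, $u=\Delta H-RT$, where $\Delta H$ is the enthalpy of vaporization into the ideal gas. Moreover, $c$ is the liquid's heat capacity $C_P$ minus the isochoric heat capacity of the gas. The latter is at least $3R/2$, so $c+\theta R\le c+R/2<C_P$.

Since $\varepsilon$ grows on cooling, below 298 K we have

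$$u-\theta RT\ge\varepsilon\ge\varepsilon_0\equiv\Delta H(298\,\mathrm K)-3.72\ \mathrm{kJ/mol}.$$

We take the room-temperature $C_P$ as an upper limit for the colder liquid. Equation (9) then gives

$$\lambda_A\le\frac{C_P}{\alpha_T\varepsilon_0}-1,\qquad m_A\le m_0\left(1+\alpha_TT_g+\frac{C_PT_g}{\varepsilon_0}\right).\tag{16}$$

Likewise, Eq. (11) shows that a fitted $\lambda$ requires

$$\frac{\nu_2}{\nu_1}\ge X\equiv\frac{\exp[(1+\lambda)\alpha_T\Delta T]}{1+C_P\Delta T/\varepsilon_0},\tag{17}$$

if Eq. (1) is to hold over an interval $\Delta T$ above $T_g$ that ends at or below 298 K.

| Liquid | $T_g$ (K) | $10^4\alpha_T$ (K⁻¹) | $\Delta H$ (kJ/mol) | $C_P$ (J/mol K) | $\lambda$ fitted | $\lambda_A$ | $m$ measured | $m_A$ | $X$ |
|---|---|---|---|---|---|---|---|---|---|
| ethanol | 99 | 11.0 | ≥42 | ≤120 | 31.8 | ≤1.9 | 52 | ≤23 | 20 |
| 1-propanol | 96 | 10.0 | ≥47 | ≤150 | 13.9 | ≤2.5 | 35 | ≤23 | 11 |
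| propylene glycol | 168 | 8.59 | ≥58 | ≤200 | 15.2 | ≤3.3 | 48 | ≤29 | 4.1 |
| glycerol | 185 | 4.5 | ≥85 | ≤230 | 28.0 | ≤5.3 | 53 | ≤26 | 3.3 |
| propylene carbonate | 159 | 8.8 | ≥55 | ≤220 | 42.0 | ≤3.9 | 104 | ≤30 | 120 |

TABLE I. Bounds from Eqs. (16) and (17), with $m_0=16$. The values of $T_g$, $\alpha_T$, $\lambda$, and $m$ are from Table S1 of Ref. [3]. The entries for $\Delta H$ and $C_P$ are conservatively rounded limits on standard values at 298 K [13]. For $X$, the interval ends at 190 K for ethanol, where its fit ends, and at 298 K otherwise.

In every case, the fitted $\lambda$ exceeds the bound for Mie potentials by a factor of more than 4.5. The affine modulus supplies less than one third of the fitted index $I$. Equation (10) gives $\Delta m_A<0.12$ for all five liquids. The Born–Mayer repulsion specified above is excluded as well, since $X>2.2$ throughout.

Equation (12) allows a test that is independent of the shape of the pair potential. Propylene carbonate has $K_T>1$ GPa at room temperature, so $G_A>0.6$ GPa there. The fit implies that $G$ grows by a factor of 217 on cooling to $T_g$. This would require $G_A(T_g)>130$ GPa, which exceeds the shear modulus of steel.

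For the metallic melt Pd₄₀Ni₄₀P₂₀, Ref. [3] gives $T_g=551$ K, $\alpha_TT_g=0.048$, and $I=2.47$. The palladium exponents $n=12$, $q=7$, $s=1/2$ [12] imply $\theta'<0.74$. With the rough limits $u>300$ kJ/mol and $c+\theta'R<60$ J/(mol K), the first two terms of Eq. (15) sum to less than 0.17.

The success of the fits does not contradict these bounds. The fits determine only the product $(2+\lambda)\alpha_T$, which by Eq. (2) essentially is the fragility itself. Rearranging that relation, as given by KSZ [1], yields

$$\frac{\lambda}{m}=\frac{1}{\alpha_TT_g}\left(\frac1{m_0}-\frac{1+2\alpha_TT_g}{m}\right).$$

The 17 nonmetals with known expansivity in Ref. [3] have $\alpha_TT_g\approx0.11$ on average. For $m=80$, this gives $\lambda/m\approx0.43$, close to the reported slope of 0.48. For Pd₄₀Ni₄₀P₂₀, it gives 0.85, against the reported 0.99. Both the correlation and the deviation of the metals thus arise without any information on the repulsion.

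### F. Plateau modulus and elastic heterogeneity

One may keep the shoving model by using the plateau modulus $G_P\le G_A$, which includes fast nonaffine relaxation [8,9]. For Mie liquids, $X$ in Table I is then the minimum factor by which $G_P/G_A$ must fall on heating. The law $G_P\propto\rho^{2+\lambda}$ cannot be retained, though. It would make $\tau$ a function of $\rho^{2+\lambda}/T$, with an exponent of 44 for propylene carbonate, whereas high-pressure experiments give 3.7 [14].

What the fitted parameter measures in this case can be stated for arbitrary interactions. Let the liquid be an equilibrium mixture of long-lived basins $b$. Each has a Gibbs energy $g_b$, an enthalpy $H_b$, and a shear modulus $G_b$. The weights are $p_b\propto\exp(-g_b/k_BT)$, and $G_P=\sum_bp_bG_b$.

The Gibbs–Helmholtz relation gives $dp_b/dT=p_b(H_b-\langle H_b\rangle)/k_BT^2$. Therefore,

$$\frac{dG_P}{dT}=\Big\langle\frac{\partial G_b}{\partial T}\Big\rangle+\frac{\mathrm{Cov}(G_b,H_b)}{k_BT^2},\qquad N\Delta c_P=\frac{\mathrm{Var}(H_b)}{k_BT^2}.$$

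Here $\Delta c_P$ is the configurational heat capacity per particle. The first term of $dG_P/dT$ is the slope at frozen weights, that is, in the glass. We denote its index by $I_{\rm gl}$.

Let $\chi=[N\,\mathrm{Var}(G_b)]^{1/2}/G_P$ be the relative fluctuation of the modulus, and let $r_{GH}\in[-1,1]$ be the correlation coefficient of $G_b$ and $-H_b$. Equation (2) becomes

$$\frac{m}{m_0}=1+I_{\rm gl}+r_{GH}\,\chi\sqrt{\frac{\Delta c_P}{k_B}}\;\le\;1+I_{\rm gl}+\chi\sqrt{\frac{\Delta c_P}{k_B}}.\tag{18}$$

Equality holds when $G_b$ is a decreasing linear function of $H_b$. The argument follows the pattern of the Prigogine–Defay inequality [15] and of the bound on dynamic heterogeneity by Berthier et al. [16]. The quantity $\chi$ is the finite-temperature analog of a disorder parameter used for computer glasses [17], so Eq. (18) is open to a numerical test.

Each fitted $\lambda$ thus implies a minimum elastic heterogeneity,

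$$\chi\ge\left[(2+\lambda)\alpha_TT_g-I_{\rm gl}\right]\sqrt{k_B/\Delta c_P}.$$

For $I=2.47$, with the illustrative limits $I_{\rm gl}\le0.5$ and $\Delta c_P\le3k_B$, this gives $\chi>1.1$.

The affine modulus fluctuates far less. In a Mie liquid, Eq. (6) holds in each basin, so the product $VG_A$ is a linear function of $H_b$ with slope $-np/15$. Its relative fluctuation, defined like $\chi$, is exactly $T(k_B\Delta c_P)^{1/2}/(u-\theta k_BT)$. For the numbers used above, this is less than 0.03.

## III. SUMMARY AND CONCLUSIONS

We have evaluated exactly the elastic model on which the correlation of fragility and repulsion steepness was based. At ambient pressure, force balance ties the affine modulus to the cohesive energy density, and the steepness nearly cancels from its logarithmic temperature derivative. For Mie potentials, Eq. (9) gives $m$ and $\lambda$ in terms of measurable thermodynamic quantities. Equations (8), (11), and (15) extend this to other repulsions and to metallic cohesion.

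The results rule out, within the model, an unbounded growth of $m$ with steepness at finite thermodynamic parameters. They also answer the question raised in Ref. [3]. The large fitted exponents are a measure of fragility divided by $\alpha_TT_g$, and they are too large to originate in the affine modulus. Equation (1) remains a useful fit function. If the shoving model holds with the plateau modulus, most of the super-Arrhenius behavior of the liquids examined here must be nonaffine, and Eq. (18) gives the minimum heterogeneity it requires.

These statements are exact for the moduli. Their translation into fragility assumes the shoving law with constant $V_c$, which we have not derived. Directional bonds, which the KSZ model also omits, are not covered by Secs. II A–D. Finally, the repulsion may still affect the real dynamics through nonaffine relaxation, and calculating this effect from the potential remains an open problem.

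## DATA AVAILABILITY

No new data were generated. All numerical values follow from the equations and the inputs quoted in the text.
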